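\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\Q}{\mathsf{Q}}
\newcommand{\QNet}{\mathsf{Q}\text{-}\mathsf{Net}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\maps}{\colon}
\newcommand{\define}[1]{{\bfseries\boldmath #1}}

\title{Operational Semantics of $\Q$-Nets from Padded Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
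For every Lawvere theory $\Q$, Master constructed an adjunction between $\Q$-nets, which generalize Petri nets, and models of $\Q$ in the category of categories. We give an elementary proof of this theorem. The morphisms of the free $\Q$-category on a net are paths in an ordinary graph, and two parallel paths are identified when no interpretation of the net tells them apart. To apply an operation of $\Q$ to several paths, we pad them to a common length and apply it entry by entry. A single equation shows that this is well defined and verifies every axiom. The proof uses no colimits of algebras, no free monoid theorem, no Grothendieck construction and no induction on terms or derivations.
\end{abstract}

\section{Introduction}

\begin{quote}
They also serve who only stand and wait. --- John Milton
\end{quote}

The processes of a network can be combined in two ways: one after another, or side by side. A description of all its behaviors seems to require nesting these two kinds of combination to arbitrary depth. The nesting disappears if we count waiting as a process. Behaviors of different durations can then be made equally long, and they can be placed side by side one moment at a time. In this paper we turn that observation into a proof.

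\subsubsection*{Operational Semantics of $\Q$-Nets}
In a Petri net, the input and output of a transition are elements of the free commutative monoid on a set of places. A $\Q$-net uses the free model of an arbitrary Lawvere theory $\Q$ instead. Monoids give pre-nets, abelian groups give integer nets, and semilattices give elementary net systems. Extending work of Meseguer and Montanari on Petri nets \cite{MM}, Master obtained an adjunction
\[
\begin{tikzcd}
\QNet \ar[r,bend left,"F"] \ar[r,phantom,"\bot"] & \Mod(\Q,\Cat) \ar[l,bend left,"U"]
\end{tikzcd}
\]
whose left adjoint sends a net to the category of its behaviors \cite[\S 3.4]{thesis}, \cite[Thm.~5.1]{QNets}. This theorem underlies the compositional semantics of open $\Q$-nets in \cite[Ch.~4]{thesis}, and other work on Petri nets invokes it for the existence of their semantics \cite{open,nets,colored}.

Master's proof factors the adjunction through graphs internal to the models of $\Q$. Free internal categories are built over each model of objects with Lack's theorem on free monoids \cite{Lack}, and then assembled by the Grothendieck construction.

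The simplest other route we know is syntactic. It is Meseguer's construction of the initial model of a rewrite theory \cite{Meseguer}, which applies because a $\Q$-net can be read as a rewrite theory with ground rules. One generates typed proof terms recursively and divides by the congruence generated by several families of equations. One then evaluates terms by recursion and checks that evaluation respects derivations. Han gives a recent account of this argument for Petri nets \cite[Thm.~2.3]{Han}. One can also appeal to cocompleteness of $\Mod(\Q,\Cat)$ or to an adjoint functor theorem, but this moves the construction into the result being quoted.

\subsubsection*{Runs}
We use lists in place of proof terms, and we generate no congruence. A \emph{step} of a net fires some transitions while other tokens wait, and a \emph{run} is a list of consecutive steps. Runs compose by concatenation. To add the runs $(\alpha,\beta)$ and $(\gamma)$ of a Petri net, we let the output $y$ of $\gamma$ wait for one step and add the columns:
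\[
\begin{array}{ccc}
 & \alpha & \beta\\
+ & \gamma & y\\ \hline
 & \alpha+\gamma & \beta+y
\end{array}
\]
We could have put the wait before $\gamma$ and obtained a different run. However, the two results have the same value whenever the net is interpreted in a $\Q$-category, and we take this as the definition of equality. Every axiom we need is then inherited from the $\Q$-categories in which the net is interpreted.

The ingredients are old. Idle transitions appear in \cite{MM}, and Corradini and Montanari pass from transition systems to internal categories by way of reflexive graphs \cite{CM}. Meseguer shows that every proof term is equal to a sequence of one-step concurrent rewrites \cite{Meseguer}. Identifying expressions that agree under all interpretations is Birkhoff's method for building free algebras \cite{Birkhoff}. Our contribution is to apply Birkhoff's method directly to sequences of steps. This removes the proof terms and their equations, and Meseguer's normal form becomes the definition.

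\subsubsection*{Outline of the Paper}
In Section \ref{sec:nets} we recall the definitions and state the theorem. In Section \ref{sec:steps} we introduce steps and interpretations, and in Section \ref{sec:runs} we construct the $\Q$-category of runs and finish the proof. In Section \ref{sec:rules} we check that the result agrees with Master's description by inference rules. Appendix \ref{app} explains our conventions on Lawvere theories. Apart from the existence of free models, which the statement already presupposes, we use only the characterization of adjunctions by universal arrows.

\section{$\Q$-Nets and $\Q$-Categories}\label{sec:nets}

Fix a Lawvere theory $\Q$. An \define{operation} is a morphism $o\maps n\to 1$ of $\Q$, where $n\geq 0$. A \define{model} is a set $A$ with a function $o\maps A^n\to A$ for each operation, such that
\begin{equation}\label{eq:model}
\pi_j(\vec z)=z_j,\qquad
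(o\circ\langle o_1,\dots,o_m\rangle)(\vec z)=o\big(o_1(\vec z),\dots,o_m(\vec z)\big).
\end{equation}
We write $MX$ for the free model on a set $X$, and name its generators by the elements of $X$. For a model $A$, the homomorphism extending the identity of $A$ is written $\epsilon\maps MA\to A$.

\begin{defn}
A \define{$\Q$-category} is a small category $C$ in which $\Ob C$ and $\Mor C$ are models, source and target are homomorphisms, and
\begin{equation}\label{eq:functor}
o(1_{x_1},\dots,1_{x_n})=1_{o(\vec x)},\qquad
o(v_1\circ u_1,\dots,v_n\circ u_n)=o(\vec v)\circ o(\vec u).
\end{equation}
A \define{$\Q$-functor} is a functor that preserves the operations on objects and on morphisms. These form the category $\Mod(\Q,\Cat)$.
\end{defn}

\begin{defn}
A \define{$\Q$-net} $P$ consists of a set $S$ of \define{places}, a set $T$ of \define{transitions}, and functions $s,t\maps T\to MS$. A morphism $P\to P'$ consists of functions $f\maps T\to T'$ and $g\maps S\to S'$ with $s'\circ f=Mg\circ s$ and $t'\circ f=Mg\circ t$. These form the category $\QNet$.
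\end{defn}

The right adjoint is the one in \cite{thesis}, where its form is credited to a suggestion of Shulman inspired by \cite{JS}.

\begin{defn}
For a $\Q$-category $C$, the $\Q$-net $UC$ has the objects of $C$ as places. Its transitions from $x$ to $y$, for $x,y\in M(\Ob C)$, are the triples $(u,x,y)$ with $u\maps\epsilon x\to\epsilon y$ in $C$. For a $\Q$-functor $H$, the morphism $UH$ acts as $H$ on places and sends $(u,x,y)$ to $(Hu,MH(x),MH(y))$.
\end{defn}

\begin{thm}[Master]\label{thm:main}
For every Lawvere theory $\Q$, the functor $U\maps\Mod(\Q,\Cat)\to\QNet$ has a left adjoint $F$. The model of objects of $FP$ is the free model on the places of $P$.
\end{thm}

\noindent The proof takes two lemmas. From now on we fix a $\Q$-net $P$.

\section{Steps and Interpretations}\label{sec:steps}

\begin{defn}
A \define{marking} is an element of $V=MS$, and a \define{step} is an element of $E=M(S+T)$. Let $\iota\maps V\to E$ be the homomorphism induced by the inclusion of $S$. Extend $s$ and $t$ to homomorphisms $E\to V$ by setting $s(p)=t(p)=p$ for each place $p$. Then $s\iota=t\iota=\id_V$, and we call $\iota x$ the \define{idle step} at $x$.
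\end{defn}

\begin{expl}
In a Petri net, the step $\alpha+\gamma+p$ fires the transitions $\alpha$ and $\gamma$ while one token waits at the place $p$. Its source is $s\alpha+s\gamma+p$.
\end{expl}

\begin{defn}
An \define{interpretation} of $P$ in a $\Q$-category $C$ is a pair of homomorphisms $V\to\Ob C$ and $E\to\Mor C$, both written $a$, such that for all steps $e$ and markings $x$,
\[
a(e)\maps a(se)\to a(te)\qquad\text{and}\qquad a(\iota x)=1_{a(x)}.
\]
\end{defn}

\begin{lem}\label{lem:interp}
Morphisms $P\to UC$ correspond bijectively to interpretations of $P$ in $C$. For a $\Q$-functor $H\maps C\to C'$, composing with $UH$ corresponds to composing with $H$.
\end{lem}

\begin{proof}
We show that each amounts to a homomorphism $a\maps V\to\Ob C$ together with a morphism $a_\tau\maps a(s\tau)\to a(t\tau)$ for every transition $\tau$.

For a morphism $P\to UC$, giving the map $g$ on places is the same as giving its extension $a=\epsilon\circ Mg$. The image of $\tau$ must have the form $(a_\tau,Mg(s\tau),Mg(t\tau))$, and the only condition on $a_\tau$ is that it go from $a(s\tau)$ to $a(t\tau)$.

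For an interpretation, the homomorphism on $E$ is determined by $p\mapsto 1_{a(p)}$ and $\tau\mapsto a_\tau$. Conversely, these assignments always define an interpretation. Indeed, each of the conditions on sources, targets and idle steps equates two homomorphisms, and it holds on generators.

On both sides, composition replaces $a$ and $a_\tau$ by $Ha$ and $Ha_\tau$.
\end{proof}

\section{Runs Form a $\Q$-Category}\label{sec:runs}

\begin{defn}
A \define{run} from $x$ to $y$ is a path $(e_1,\dots,e_k)$ from $x$ to $y$ in the graph $s,t\maps E\to V$. There is one empty run at each marking. The \define{value} of a run under an interpretation $a$ is
\[
a(e_k)\circ\dots\circ a(e_1)\maps a(x)\to a(y),
\]
which is $1_{a(x)}$ for the empty run. Two runs from $x$ to $y$ are \define{equivalent} if they have the same value under every interpretation of $P$ in every $\Q$-category. We write $[e_1,\dots,e_k]$ for the equivalence class of a run.
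\end{defn}

There is no difficulty about size, since this condition only selects a subset of the set of pairs of runs. The value of a concatenation is the composite of the values, so concatenation respects equivalence. Markings and classes of runs therefore form a small category $FP$, and taking values under $a$ is a functor $\hat a\maps FP\to C$. By construction:
\begin{equation}\tag{$*$}\label{eq:sep}
\text{parallel morphisms of $FP$ are equal if they have the same image under every $\hat a$.}
\end{equation}
In particular $[\iota x]=1_x$, so appending an idle step to a run does not change its class.

\begin{lem}\label{lem:pad}
The operations of $V$ extend to make $FP$ a $\Q$-category in such a way that every $\hat a$ is a $\Q$-functor and $e\mapsto[e]$ is a homomorphism.
\end{lem}

\begin{proof}
Take an operation $o\maps n\to 1$ and morphisms $u_j\maps x_j\to y_j$ for $1\le j\le n$. By appending idle steps, we may write $u_j=[e_{j1},\dots,e_{jk}]$ with the same $k\geq1$ for all $j$. (If $n=0$, any $k\ge 1$ will do.) Define
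\[
o(u_1,\dots,u_n)=\big[\,o(e_{11},\dots,e_{n1}),\ \dots,\ o(e_{1k},\dots,e_{nk})\,\big].
\]
Since $s$ and $t$ are homomorphisms, the list on the right is a run from $o(\vec x)$ to $o(\vec y)$. For any interpretation $a$ in any $C$, the fact that $a$ is a homomorphism and the laws \eqref{eq:functor} in $C$ give
\begin{equation}\label{eq:key}
\begin{aligned}
\hat a\big(o(u_1,\dots,u_n)\big)
&=o(ae_{1k},\dots,ae_{nk})\circ\dots\circ o(ae_{11},\dots,ae_{n1})\\
&=o(\hat a u_1,\dots,\hat a u_n).
\end{aligned}
\end{equation}
The last expression does not depend on the runs we chose, so $o(u_1,\dots,u_n)$ is well defined by \eqref{eq:sep}. Taking $k=1$ shows that $e\mapsto[e]$ preserves the operations.

It remains to verify \eqref{eq:model} and \eqref{eq:functor} for morphisms of $FP$. The two sides of any of these equations are parallel, because $V$ is a model. Each $\hat a$ preserves identities, composites and, by \eqref{eq:key}, the operations. It therefore sends the equation to an instance of the same equation in $C$, which holds. By \eqref{eq:sep}, the equation holds in $FP$.
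\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Lemma \ref{lem:pad}, the maps $x\mapsto x$ and $e\mapsto[e]$ form an interpretation $\eta$ of $P$ in $FP$. For any interpretation $a$ in $C$, the $\Q$-functor $\hat a$ satisfies $\hat a\circ\eta=a$. No other functor does, because every morphism of $FP$ is a composite of morphisms $[e]$.

By Lemma \ref{lem:interp}, $\eta$ is thus a morphism $P\to UFP$ such that every morphism $P\to UC$ equals $UH\circ\eta$ for exactly one $\Q$-functor $H\maps FP\to C$. A functor that receives such a universal arrow from every object has a left adjoint, with these arrows as its unit \cite[\S IV.1, Thm.~2]{MacLane}.
\end{proof}

\section{Runs and Inference Rules}\label{sec:rules}

The proof of the theorem is complete. Master also describes the left adjoint by inference rules \cite[\S 3.4]{thesis}, and we now confirm that the two descriptions agree.

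The rules generate expressions with a source and target in $V$. They start from the transitions $\tau\maps s\tau\to t\tau$ and the identities $1_x\maps x\to x$, and they form composites $v\circ u$ and expressions $o(u_1,\dots,u_n)$. Expressions are taken modulo the congruence generated by the category axioms, \eqref{eq:model} and \eqref{eq:functor}. These equations relate only parallel expressions, so the result is a $\Q$-category $IP$ with objects $V$.

\begin{prop}
There is an isomorphism of $\Q$-categories $FP\cong IP$ that fixes the objects and sends $[\tau]$ to $\tau$. For a morphism of $\Q$-nets $(f,g)\maps P\to P'$, the $\Q$-functor $F(f,g)$ is the unique one with $p\mapsto g(p)$ on places and $[\tau]\mapsto[f\tau]$ on transitions.
\end{prop}

\begin{proof}
The universal property of $FP$ gives a $\Q$-functor $H\maps FP\to IP$ that fixes the objects and has $H[\tau]=\tau$. Evaluating expressions in $FP$ respects the equations by Lemma \ref{lem:pad}, and gives a $\Q$-functor $K\maps IP\to FP$ with $K\tau=[\tau]$. Both $HK$ and $KH$ fix the objects and the transitions. These generate both $\Q$-categories, so $H$ and $K$ are inverse. The second statement is the equation $UF(f,g)\circ\eta_P=\eta_{P'}\circ(f,g)$ that defines $F$ on morphisms.
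\end{proof}

\noindent Thus every expression is equal to a run, and two runs are equivalent exactly when the rules prove them equal.

\section{Conclusion}

We end with three observations on the scope of the argument.
\begin{itemize}
\item Section \ref{sec:runs} constructs $FP$ and its universal interpretation using only that $s$, $t$ and $\iota$ are homomorphisms with $s\iota=t\iota=\id$. It therefore gives the free $\Q$-category on any reflexive graph internal to the models of $\Q$.
\item We never transport a category along a map of its objects. In \cite[\S 3.6]{thesis} this is done by composing source and target with the map. The result is in general only a graph, since an object outside the image has no identity. The proof above is independent of that step.
\item The finite arity of the operations is needed once, to pad $n$ runs to a common length. Infinitely many runs need not have a common bound on their lengths. The nets based on non-finitary monads proposed at the end of \cite{thesis} would therefore require a different notion of run.
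\end{itemize}

\appendix
\section{Lawvere Theories}\label{app}

A Lawvere theory is a category $\Q$ whose objects are the natural numbers, with $n$ the $n$-fold product of $1$ by projections $\pi_j\maps n\to 1$. Its models in a category $\mathsf X$ with finite products are usually defined as the product-preserving functors $\Q\to\mathsf X$.

Such a functor gives an object $A$, its value at $1$, with maps $o\maps A^n\to A$ obeying \eqref{eq:model}. Conversely, these data define a product-preserving functor $n\mapsto A^n$, because a morphism $n\to m$ in $\Q$ is a list of $m$ operations. Natural transformations correspond to maps that preserve the operations, so the two descriptions give equivalent categories. When $\mathsf X=\Cat$, each $o\maps C^n\to C$ is a functor, which means that it respects sources and targets and obeys \eqref{eq:functor}. This is the definition of $\Q$-category in Section \ref{sec:nets}.

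\end{document}
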